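\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Vx}{Vert}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[The Isomorphism Problem for Cominuscule Schubert Singularities]
{The Isomorphism Problem for Cominuscule Schubert Singularities and Matrix Schubert Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two singularities of cominuscule Schubert varieties, possibly of different Lie types, are smoothly equivalent if and only if two explicit marked directed graphs, their cores, are isomorphic. For Grassmannians this gives a complete list of the singularities. We also prove that two matrix Schubert varieties of the same dimension are isomorphic if and only if their cores, which in this case are skew diagrams with marked boxes, agree up to rearranging and transposing connected components. Both results follow from a classification of the closures of Borel orbits in abelian ideals.
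\end{abstract}

\maketitle

\section{Introduction}

Classifying the singularities of Schubert varieties is a basic problem in the geometry of flag varieties. One usually compares them up to \emph{smooth equivalence}: two points of complex varieties are smoothly equivalent if their completed local rings become isomorphic after finitely many power series variables are adjoined to each. We consider the cominuscule flag varieties. These are the Grassmannians, the Lagrangian and maximal orthogonal Grassmannians, the quadrics, and two varieties of types \(E_6\) and \(E_7\).

To each point of a cominuscule Schubert variety we attach a finite directed graph with some marked vertices, which we call its \emph{core}. It is read off from the root system. Our first result says that it is a complete invariant.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:schub}]\label{thm:A}
Two points of cominuscule Schubert varieties, possibly of different Lie types, are smoothly equivalent if and only if their cores are isomorphic.
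\end{thm}

For Grassmannians we turn this into a list. The singularities correspond to finite multisets of certain sequences of integer triples, each taken up to a transposition (Theorem~\ref{thm:grass}).

Brion and Polo \cite{BP} described generic singularities of minuscule and cominuscule Schubert varieties. Woo and Yong \cite{WY} gave a sufficient condition for smooth equivalence in type \(A\), in terms of interval pattern embeddings. Anderson, Ikeda, Jeon, and Kawago \cite{AIJK} showed that every singularity of a vexillary Schubert variety of classical type occurs in an ordinary or maximal isotropic Grassmannian, so Theorem~\ref{thm:A} classifies these singularities too. The global isomorphism problem was solved by Richmond and Slofstra \cite{RS} for Schubert varieties in complete flag varieties, by \c{T}arigradschi and Xu \cite{TX} in Grassmannians, and by Richmond, \c{T}arigradschi, and Xu \cite{RTX} in cominuscule flag varieties. Those proofs use the Schubert basis of the Chow group or cohomology of the projective variety, which is not available for a germ. We do not treat the local problem for arbitrary flag varieties.

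The same question can be asked for Fulton's matrix Schubert varieties \(\overline X_w\) \cite{Fu}, which include the one-sided mixed ladder determinantal varieties up to affine factors. The core of a partial permutation matrix \(w\) is a skew diagram. It consists of the boxes lying weakly southeast of a \(1\) of \(w\) and weakly northwest of a box of the Rothe diagram. The boxes containing a \(1\) are marked.

\begin{thm}[\(\doteq\) Theorem~\ref{thm:matrix}]\label{thm:B}
Two matrix Schubert varieties are isomorphic if and only if they have the same dimension and the connected components of their cores can be matched so that corresponding components, with their marks, agree up to translation and transposition.
\end{thm}

Both theorems come from Theorem~\ref{thm:main}, which classifies the orbit closures of a Borel subgroup in the abelian ideals of its Lie algebra, for all semisimple groups. This class also contains the symmetric and skew-symmetric matrix Schubert varieties. After the affine factor has been removed, we also find a Borel subgroup and the component group of the group of linear automorphisms (Theorem~\ref{thm:aut}). For ordinary determinantal varieties, that group is the subject of classical linear preserver theorems such as \cite{MM}.

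The points of highest multiplicity on an orbit closure form a linear space. Dividing by it leaves a cone that is determined, up to linear isomorphism, by the abstract variety. As in the isomorphism problem for monoid algebras \cite{Gu}, conjugacy of maximal tori then lets us assume that an isomorphism permutes the coordinates. The main observation is that no matrix unit is an infinitesimal automorphism of this cone. Together with a property of abelian ideals, this lets us read the core from a Borel subgroup of the automorphism group.

Section~\ref{sec:prelim} defines the core and collects its basic properties. We classify orbit closures in Section~\ref{sec:orbits}, deduce Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:schub}, and treat automorphisms in Section~\ref{sec:aut}.

\section{Notation and Preliminaries}\label{sec:prelim}

Let \(G\) be a connected semisimple complex group, \(B\) a Borel subgroup with Lie algebra \(\fb\), and \(T\subseteq B\) a maximal torus. For positive roots, \(\alpha\le\beta\) means that \(\beta-\alpha\) is a sum of simple roots. In that case one can pass from \(\alpha\) to \(\beta\) through roots by adding one simple root at a time.

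We fix root vectors \(e_\alpha\) and \(x_\gamma\), for all positive roots \(\alpha\) and \(\gamma\), such that
\begin{equation}\label{eqn:basis}
[x_\gamma,e_\alpha]=(q+1)\,e_{\alpha+\gamma}\quad\text{whenever \(\gamma\) is simple and \(\alpha+\gamma\) is a root.}
\end{equation}
Here \(q\) is the largest integer for which \(\alpha-q\gamma\) is a root. Lusztig's canonical basis of the adjoint representation provides such a choice; see \cite{Ge}. Outside type \(G_2\), the coefficient is \(2\) if \(\alpha+\gamma\) is longer than \(\alpha\), and \(1\) otherwise. For a set \(M\) of positive roots, let \(V_M\) be the span of the \(e_\alpha\) with \(\alpha\in M\), and let \(e_M=\sum_{\alpha\in M}e_\alpha\).

Let \(\fa=V_\Psi\) be an abelian ideal of \(\fb\). Thus \(\Psi\) is an upper set of positive roots, and no sum of two of its elements is a root. The \(B\)-submodules of \(\fa\) are the \(V_M\) with \(M\subseteq\Psi\) an upper set. For distinct \(\alpha,\beta\in\Psi\) we have \((\alpha,\beta)\ge0\), and \(\beta-\alpha\) is a root exactly when \((\alpha,\beta)>0\). We then call \(\alpha\) and \(\beta\) \emph{adjacent}. We draw an \emph{arrow} \(\alpha\to\beta\) if its \emph{difference} \(\beta-\alpha\) is a positive root. Two distinct arrows with the same difference are \emph{parallel}.

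\begin{lemma}\label{lemma:pair}
Let \(\alpha,\beta,\alpha',\beta'\in\Psi\) satisfy \((\alpha,\beta)=0\) and \(\beta-\alpha=\beta'-\alpha'\). Then \(\alpha=\alpha'\) and \(\beta=\beta'\).
\end{lemma}
\begin{proof}
The common difference is neither zero nor a root, so \((\alpha',\beta')=0\). Hence
\[(\beta',\beta')=(\beta',\beta'-\alpha')=(\beta',\beta-\alpha)\le(\beta',\beta).\]
By symmetry \((\beta,\beta)\le(\beta,\beta')\). Adding the two inequalities gives \(|\beta-\beta'|^2\le0\).
\end{proof}

Call \(S\subseteq\Psi\) \emph{orthogonal} if its elements are pairwise orthogonal, and put
\[N(S)=S\cup\{\beta\in\Psi:\alpha\to\beta\text{ for some }\alpha\in S\}.\]
The following is \cite[Theorem 2.2 and Proposition 2.4]{Pa}; for abelian nilradicals see also \cite{RRS}.

\begin{thm}[Panyushev]\label{thm:orbits}
The map \(S\mapsto Be_S\) is a bijection from the orthogonal subsets of \(\Psi\) to the \(B\)-orbits in \(\fa\). The tangent space of \(Be_S\) at \(e_S\) is \(V_{N(S)}\).
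\end{thm}

Let \(Y_S\) be the closure of \(Be_S\). It has dimension \(|N(S)|\), and it is a cone because \(S\) is linearly independent.

\begin{defn}\label{defn:core}
Let \(D(S)=\Psi\setminus N(S)\) and
\[\theta(S)=\{\beta\in\Psi:\alpha\le\beta\le\delta\text{ for some }\alpha\in S\text{ and }\delta\in D(S)\}.\]
The \emph{core} \(\Gamma(S)\) is the directed graph formed by \(\theta(S)\) and all arrows between its elements, in which the vertices of \(S\cap\theta(S)\) are marked. An isomorphism of cores is an isomorphism of abstract directed graphs that matches the marked vertices.
\end{defn}

For matrix Schubert varieties, \(D(S)\) is the Rothe diagram; Green and Xu \cite{GX} study Rothe diagrams for other sets of orthogonal roots. In the matrix case the shape \(\theta(S)\), and the splitting of \(Y_S\) in the next lemma, appear in work of Escobar and M\'esz\'aros \cite{EM}. Figure~\ref{fig:cores} shows three examples.

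\begin{figure}[h]
\[
\begin{array}{ccc}\bullet&\circ&\circ\\ \circ&\bullet&\circ\\ \circ&\circ&\square\end{array}
\qquad\qquad
\begin{array}{ccc}&\bullet&\circ\\ \bullet&\circ&\circ\\ \circ&\circ&\square\end{array}
\qquad\qquad
\begin{array}{ccc}\bullet&\circ&\circ\\ \circ&\square&\square\\ \circ&\square&\end{array}
\]
\caption{The cores of the permutations \(1243\), \(2143\), and \(1432\). Marked vertices are drawn as \(\bullet\), and vertices in the Rothe diagram as \(\square\). Each vertex has an arrow to every vertex due east or due south of it.}
\label{fig:cores}
\end{figure}

Fix \(S\), and write \(\theta=\theta(S)\) and \(R=S\cap\theta\). Let \(I\) be the smallest upper set containing \(S\), and \(J\) the largest upper set contained in \(N(S)\). Then \(J\subseteq N(S)\subseteq I\) and \(\theta=I\setminus J\). We regard \(V_\theta\) as the \(B\)-module \(V_I/V_J\). The set \(\theta\) is convex in the root order. Its order is therefore the transitive closure of its arrows, and its covering relations are the arrows whose difference is simple.

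For a cone \(Y\) in a vector space, let \(\Vx(Y)\) be the linear space of vectors \(v\) with \(Y+\C v=Y\). Equivalently, \(v\) is tangent to \(Y\) at all points of a dense open subset.

\begin{lemma}\label{lemma:core}
The cone \(Y_S\) spans \(V_I\), and \(\Vx(Y_S)=V_J\). Hence \(Y_S\cong Z_S\times V_J\), where \(Z_S\) is the closure of \(Be_R\) in \(V_\theta\). The cone \(Z_S\) spans \(V_\theta\), has dimension \(|N(R)\cap\theta|\), and satisfies \(\Vx(Z_S)=0\).
\end{lemma}
\begin{proof}
The span of \(Y_S\) is the smallest submodule containing \(e_S\), which is \(V_I\). By Theorem~\ref{thm:orbits}, we have \(\Vx(Y_S)=\bigcap_{b\in B}bV_{N(S)}\). This is the largest submodule contained in \(V_{N(S)}\), which is \(V_J\). The rest follows on dividing by \(V_J\), since \(N(S)\setminus J=N(R)\cap\theta\).
\end{proof}

Roots in different connected components of the core are orthogonal, so the spans of the components are linearly independent. Consequently \(T\) acts on \(V_\theta=\bigoplus_CV_C\), where \(C\) runs over the components, through the product of its images in the groups \(\GL(V_C)\). Also, parallel arrows lie in the same component, so each \(x_\gamma\) acts nontrivially on at most one \(V_C\). If \(B_C\) denotes the image of \(B\) in \(\GL(V_C)\), it follows that the image of \(B\) in \(\GL(V_\theta)\) is \(\prod_CB_C\), and that
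\begin{equation}\label{eqn:product}
Z_S=\prod_C\overline{B_C\,e_{R\cap C}}.
\end{equation}

Let \(H\subseteq\GL(V_\theta)\) be the stabilizer of \(Z_S\), with identity component \(H^\circ\) and Lie algebra \(\fh\). Let \(E_{\beta\alpha}\) be the matrix unit sending \(e_\alpha\) to \(e_\beta\), and let \(M_{\beta\alpha}\) be the corresponding entry of an endomorphism \(M\) of \(V_\theta\). The nonzero entries of \(x_\gamma\) correspond to the arrows of the core with difference \(\gamma\).

\begin{lemma}\label{lemma:unit}\leavevmode
\begin{enumerate}
\item[(a)] No matrix unit \(E_{\beta\alpha}\) lies in \(\fh\).
\item[(b)] If \(\alpha,\beta\in\theta\) are orthogonal, then \(M_{\beta\alpha}=0\) for all \(M\in\fh\).
\item[(c)] Every arrow of the core has a parallel arrow in the same component.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose \(E_{\beta\alpha}\in\fh\). Then \(z_\alpha e_\beta\) is tangent to \(Z_S\) at every point \(z\). Since \(Z_S\) is irreducible and spans \(V_\theta\), the coordinate \(z_\alpha\) is nonzero on a dense open subset. Thus \(e_\beta\in\Vx(Z_S)=0\), which is absurd. This proves (a).

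The space \(\fh\) is the sum of its \(T\)-weight spaces. If \(\alpha\) and \(\beta\) are orthogonal, then by Lemma~\ref{lemma:pair} the component of \(M\) of weight \(\beta-\alpha\) is \(M_{\beta\alpha}E_{\beta\alpha}\). So (b) follows from (a). Finally, if an arrow with difference \(\gamma\) had no parallel, then \(x_\gamma\) would act as a nonzero multiple of a matrix unit.
\end{proof}

\section{The isomorphism problem for Borel orbit closures}\label{sec:orbits}

Let \(S'\) be a second orthogonal set, in an abelian ideal for a possibly different group \(G'\). Primes denote the objects attached to it.

We first show that isomorphic cores give isomorphic cones. The core does not record the lengths of roots, so we must recover them. A \emph{hinge} is a triple of vertices \(\alpha<\sigma<\beta\) such that \(\sigma\) is the only vertex strictly between \(\alpha\) and \(\beta\), and \(\alpha\) is not adjacent to \(\beta\). A vertex is \emph{distinguished} if it is an end of a hinge, or if it is adjacent to both ends of a hinge without being its middle. These notions depend only on the directed graph.

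\begin{lemma}\label{lemma:lengths}
A component \(C\) of the core contains roots of two lengths if and only if it contains a hinge. In that case its long roots are its distinguished vertices. Moreover, \(C\) with its arrows and linear relations is then a convex subset of \(\{\eps_1\}\cup\{\eps_1\pm\eps_j:j>1\}\) in some root system \(B_n\), or of \(\{\eps_i+\eps_j:i\le j\}\) in some root system \(C_n\).
\end{lemma}
\begin{proof}
We may assume that \(G\) is simple, and we use Bourbaki's coordinates. In type \(G_2\), the set \(\Psi\) lies among the three highest roots. No two arrows between these are parallel, so by Lemma~\ref{lemma:unit}(c) the core has no arrows. We exclude this type from now on.

Let \((\alpha,\sigma,\beta)\) be a hinge. Then \(\gamma=\sigma-\alpha\) and \(\gamma'=\beta-\sigma\) are simple, and their sum is not a root. Hence \([x_\gamma,[x_{\gamma'},e_\alpha]]=[x_{\gamma'},[x_\gamma,e_\alpha]]\ne0\), so \(\alpha+\gamma'\) is a root between \(\alpha\) and \(\beta\). This forces \(\gamma=\gamma'\). The hinges are therefore the triples \((\alpha,\alpha+\gamma,\alpha+2\gamma)\) in the core with \(\gamma\) simple. Their ends are long and their middles are short.

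Give short roots squared length \(1\). If \(\delta\) is adjacent to both ends of a hinge, then \((\delta,\alpha)=(\delta,\beta)=1\), so \((\delta,\sigma)=1\). Thus \(\delta=\sigma\) or \(\delta\) is long. So distinguished vertices are long. Now assume that \(C\) has roots of both lengths. We prove the last assertion and show that every long root of \(C\) is distinguished.

\emph{Type \(B_n\).} The sum of two distinct positive short roots is a root, so the only short root in \(\Psi\) is \(\eps_1\). An arrow with difference \(\eps_j\) has a short end. By Lemma~\ref{lemma:unit}(c), the neighbors of \(\eps_1\) in \(C\) therefore come in pairs \(\eps_1\pm\eps_j\). If \(\delta\in C\) is adjacent to a member of such a pair, then
\[2(\delta,\eps_1)=(\delta,\eps_1+\eps_j)+(\delta,\eps_1-\eps_j)>0.\]
So \(C\) consists of \(\eps_1\) and at least one such pair. By convexity it contains the hinge \((\eps_1-\eps_n,\eps_1,\eps_1+\eps_n)\), and all its other vertices are adjacent to both ends.

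\emph{Type \(C_n\).} No root \(\eps_i-\eps_j\) lies in \(\Psi\), because its sum with the higher root \(\eps_i+\eps_j\) is a root. Write \(ij=ji\) for \(\eps_i+\eps_j\). The long roots \(ii\) form a chain. If \(C\) contains at least two of them, then by convexity each is an end of a hinge.

Suppose that \(jj\) is the only long root in \(C\). By convexity, no element of \(C\) has both indices less than \(j\), or both greater than \(j\). Choose a neighbor \(jk\in C\) of \(jj\). The arrow between them has a parallel, which joins \(ja\) and \(ka\) for some \(a\ne j\). Then \(a\) and \(k\) lie on opposite sides of \(j\). The arrow between \(ja\) and \(jk\) also has a parallel, which joins \(ab\) and \(kb\) for some \(b\ne j\). One of these two roots has both indices on the same side of \(j\), a contradiction.

\emph{Type \(F_4\).} Put \(\rho_\pm=\frac12(\eps_1+\eps_2+\eps_3\pm\eps_4)\). The root \(\frac12(\eps_1+\eps_2-\eps_3+\eps_4)\) is not in \(\Psi\), because its sum with the higher root \(\rho_-\) is a root. Ten positive roots do not lie weakly below it, and we obtain
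\[\Psi\subseteq\Lambda\cup\{\rho_+,\rho_-,\eps_2+\eps_3\},\qquad\Lambda=\{\eps_1,\ \eps_1\pm\eps_2,\ \eps_1\pm\eps_3,\ \eps_1\pm\eps_4\}.\]
If \(C\subseteq\Lambda\), the argument for \(B_4\) applies. Otherwise choose \(\rho\in C\setminus\Lambda\), and let \(j\in\{2,3\}\). There is an arrow \(\rho\to\eps_1+\eps_j\), and it has no parallel among the ten roots. So \(\eps_1+\eps_j\notin C\). An arrow at \(\eps_1-\eps_j\) lies in \(\Lambda\), and its only parallel among the ten roots has \(\eps_1+\eps_j\) as an end. So \(\eps_1-\eps_j\notin C\) as well.

The six remaining roots are the sums \(\eta_a+\eta_b\), where
\[2\eta_1=\eps_1+\eps_4,\qquad2\eta_2=\eps_1-\eps_4,\qquad2\eta_3=\eps_2+\eps_3.\]
The roots \(\eta_1-\eta_2\) and \(\eta_2-\eta_3\) are simple, and the argument for \(C_3\) applies.
\end{proof}

\begin{lemma}\label{lemma:forward}
Let \(f:\Gamma(S)\to\Gamma(S')\) be an isomorphism. The linear map \(\pi_f:V_\theta\to V_{\theta'}\) given by \(e_\alpha\mapsto e_{f(\alpha)}\) carries the image of \(B\) to the image of \(B'\), and \(Z_S\) to \(Z_{S'}\).
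\end{lemma}
\begin{proof}
Let \(C\) be a component and \(C'=f(C)\). Scale the inner products so that the longest roots in \(C\), and those in \(C'\), have squared length \(2\). By Lemma~\ref{lemma:lengths}, \(f\) preserves lengths on \(C\). Distinct non-adjacent roots are orthogonal, and the inner product of adjacent roots is half the larger of their squared lengths. Hence \(f\) extends to a linear isometry between the spans of \(C\) and \(C'\).

The Lie algebra of \(T\) acts on \(V_C\) by the diagonal matrices \((\ell(\alpha))_{\alpha\in C}\) with \(\ell\) linear. So \(\pi_f\) identifies the images of \(T\) and \(T'\). Let \(\gamma\) be a simple root that is the difference of an arrow in \(C\). Since \(f\) preserves covering relations, \(f(\gamma)\) is simple. By linearity, \(f\) matches the arrows of difference \(\gamma\) with those of difference \(f(\gamma)\). By \eqref{eqn:basis}, the map \(\pi_f\) then intertwines \(x_\gamma\) and \(x_{f(\gamma)}\). The same holds for \(f^{-1}\), so \(\pi_f\) carries \(B_C\) onto \(B'_{C'}\). It also sends \(e_{R\cap C}\) to \(e_{R'\cap C'}\), and we conclude by \eqref{eqn:product}.
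\end{proof}

We turn to the converse. Choose a Borel subgroup \(\widehat B\) of \(H^\circ\) containing the image of \(B\), and let \(\widehat\fb\) be its Lie algebra.

\begin{prop}\label{prop:converse}
Let \(\phi:V_\theta\to V_{\theta'}\) be a linear isomorphism with \(\phi(Z_S)=Z_{S'}\). After composing \(\phi\) with an element of \(H'^\circ\), we have \(\phi\widehat B\phi^{-1}=\widehat B'\), and there is an isomorphism \(f:\Gamma(S)\to\Gamma(S')\) with \(\phi(e_\alpha)\in\C e_{f(\alpha)}\) for all \(\alpha\in\theta\).
\end{prop}

The proof rests on two lemmas. The first recovers the arrows, and the second the marks.

\begin{lemma}\label{lemma:arrows}
For distinct \(\alpha,\beta\in\theta\), there is an arrow \(\alpha\to\beta\) if and only if \(M_{\beta\alpha}\ne0\) for some \(M\in\widehat\fb\).
\end{lemma}
\begin{proof}
If \(\alpha\to\beta\), take \(M=x_{\beta-\alpha}\). Conversely, suppose \(M_{\beta\alpha}\ne0\). By Lemma~\ref{lemma:unit}(b), the roots \(\alpha\) and \(\beta\) are adjacent. The group \(\widehat B\) fixes a complete flag in \(V_\theta\). This flag is \(T\)-stable, so it consists of coordinate subspaces. Hence \(\widehat\fb\) is triangular for some ordering of \(\theta\), and the \((\alpha,\beta)\) entry of each of its elements vanishes. This rules out an arrow \(\beta\to\alpha\).
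\end{proof}

\begin{lemma}\label{lemma:marks}
Let \(Q\subseteq\theta\) be orthogonal. If \(e_Q\in Z_S\) and \(|N(Q)\cap\theta|=\dim Z_S\), then \(Q=R\).
\end{lemma}
\begin{proof}
Start with \(\widetilde Q=Q\). As long as \(J\setminus N(\widetilde Q)\) is nonempty, add a minimal element \(\beta\) of it to \(\widetilde Q\). The set stays orthogonal. Indeed, there is no arrow from \(\widetilde Q\) to \(\beta\). An arrow from \(\beta\) to \(\alpha\in\widetilde Q\) would give \(\alpha\in J\), so \(\alpha\) would have been added while the smaller root \(\beta\) was available.

At the end, \(N(\widetilde Q)=(N(Q)\cap\theta)\cup J\) has \(\dim Y_S\) elements, and \(e_{\widetilde Q}\in Y_S\) by Lemma~\ref{lemma:core}. So \(Be_{\widetilde Q}\) is the dense orbit of \(Y_S\). Theorem~\ref{thm:orbits} gives \(\widetilde Q=S\), and hence \(Q=R\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
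Let \(\widehat T\) be a maximal torus of \(\widehat B\) containing the image of \(T\). The \(T\)-weights on \(V_\theta\) are distinct, so the weight spaces of \(\widehat T\) are the lines \(\C e_\alpha\). We have \(\phi H\phi^{-1}=H'\). By the conjugacy theorems for Borel subgroups and maximal tori, we may assume that \(\phi\) carries \((\widehat B,\widehat T)\) to \((\widehat B',\widehat T')\). Then \(\phi(e_\alpha)\in\C e_{f(\alpha)}\) for a bijection \(f:\theta\to\theta'\). By Lemma~\ref{lemma:arrows}, \(f\) is an isomorphism of directed graphs.

In particular \(f(R)\) is orthogonal, and thus linearly independent. The vector \(\phi(e_R)\) has support \(f(R)\), so it lies in the \(T'\)-orbit of \(e_{f(R)}\). Therefore \(e_{f(R)}\in Z_{S'}\). Moreover,
\[|N(f(R))\cap\theta'|=|N(R)\cap\theta|=\dim Z_S=\dim Z_{S'}.\]
Lemma~\ref{lemma:marks} gives \(f(R)=R'\).
\end{proof}

\begin{thm}\label{thm:main}
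The following are equivalent.
\begin{enumerate}
\item The cores \(\Gamma(S)\) and \(\Gamma(S')\) are isomorphic.
\item The cones \(Z_S\) and \(Z_{S'}\) are linearly isomorphic.
\item \(Y_S\times\C^a\cong Y_{S'}\times\C^b\) as varieties, for some \(a,b\ge0\).
\item The origins of \(Y_S\) and \(Y_{S'}\) are smoothly equivalent.
\end{enumerate}
Furthermore, \(Y_S\cong Y_{S'}\) as varieties if and only if these conditions hold and \(|N(S)|=|N(S')|\).
\end{thm}
\begin{proof}
Lemma~\ref{lemma:forward} and Proposition~\ref{prop:converse} show that (1) and (2) are equivalent. By Lemma~\ref{lemma:core}, (2) implies (3), with \(a=b=0\) if the dimensions agree.

On an irreducible cone \(Y\) the multiplicity is largest at the origin, where it equals the degree. A projective variety of degree \(d\) with a point of multiplicity \(d\) is a cone with vertex at that point \cite[\S5A]{Mu}. So the points of largest multiplicity form \(\Vx(Y)\). An isomorphism as in (3) therefore preserves the origin after composition with a translation, which gives (4).

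Assume (4), and pass to the associated graded rings of the completed local rings. We get a linear isomorphism between the spans of \(Y_S\times\C^a\) and \(Y_{S'}\times\C^b\), for some \(a\) and \(b\), that matches these cones. Dividing by their vertex spaces gives (2).
\end{proof}

\section{The isomorphism problem for Schubert singularities and matrix Schubert varieties}\label{sec:schub}

Let \(P\supseteq B\) be a parabolic subgroup whose nilradical \(\fa=V_\Psi\) is abelian. Let \(P^-\) be the opposite parabolic subgroup, and \(L=P\cap P^-\). Every cominuscule flag variety has the form \(G/P^-\). Its Schubert varieties are the closures \(X^w\) of the orbits \(BwP^-/P^-\), where \(w\) runs over the minimal length representatives of the cosets of the Weyl group of \(L\). Each point of \(X^w\) lies in the \(B\)-orbit of \(vP^-\) for a unique such representative \(v\), and \(v\ge w\) in the Bruhat order.

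For an orthogonal set \(Q\subseteq\Psi\), let \(u_Q\) be the product of the reflections \(s_\alpha\) over all \(\alpha\in Q\) with \(v(\alpha)<0\). The following description of a neighborhood of \(vP^-\) is essentially known; compare \cite{RRS}.

\begin{lemma}\label{lemma:chart}
Among the orthogonal sets \(Q\subseteq\Psi\) with \(vu_Q\ge w\), exactly one maximizes \(|N(Q)|\). Call it \(S(v,w)\). Then \(Y_{S(v,w)}\) is isomorphic to an open neighborhood of \(vP^-\) in \(X^w\), with the origin corresponding to \(vP^-\).
\end{lemma}
\begin{proof}
The map \(y\mapsto v\exp(y)P^-\) is an open embedding of \(\fa\) in \(G/P^-\). The preimage \(Y\) of \(X^w\) is closed and irreducible. It is stable under \(B\cap L\), because \(v(B\cap L)v^{-1}\subseteq B\). The unipotent radical of \(P\) acts trivially on \(\fa\), so \(Y\) is \(B\)-stable. By Theorem~\ref{thm:orbits}, we have \(Y=Y_S\), where \(S\) is the unique maximizer of \(|N(Q)|\) among the orthogonal sets with \(e_Q\in Y\).

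It remains to show that \(e_Q\in Y\) exactly when \(vu_Q\ge w\). Write \(U_\alpha\) for the root subgroups, and let \(\alpha\in Q\). If \(v(\alpha)>0\), then \(v\exp(e_\alpha)v^{-1}\in B\). If \(v(\alpha)<0\), then \(\exp(e_\alpha)\in U_{-\alpha}s_\alpha TU_{-\alpha}\), with \(vU_{-\alpha}v^{-1}\subseteq B\) and \(U_{-\alpha}\subseteq P^-\). The rank one subgroups attached to the roots of \(Q\) commute with each other. Hence \(v\exp(e_Q)P^-\) lies in the \(B\)-orbit of \(vu_QP^-\), which proves the claim.
\end{proof}

The \emph{core} of a point of \(X^w\) in the \(B\)-orbit of \(vP^-\) is \(\Gamma(S(v,w))\).

\begin{thm}\label{thm:schub}
Two points of cominuscule Schubert varieties are smoothly equivalent if and only if their cores are isomorphic. If this holds and the varieties have equal dimension, then the points have isomorphic Zariski neighborhoods.
\end{thm}
\begin{proof}
Combine Lemma~\ref{lemma:chart} with Theorem~\ref{thm:main}.
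\end{proof}

Now let \(\fa\) be the space of \(m\times n\) matrices, with \(B\) acting by scalings, downward row operations, and rightward column operations. Then \(\Psi\) is the \(m\times n\) grid, and each box has an arrow to every box due east or due south of it. An orthogonal set is the set of \(1\)'s of a partial permutation matrix \(w\), and the corresponding orbit closure is \(\overline X_w\). Definition~\ref{defn:core} gives the marked skew diagram described in the introduction.

We use the following result of \c{T}arigradschi and Xu \cite[Section 4]{TX}, in which boxes are ordered from northwest to southeast.

\begin{lemma}\label{lemma:skew}
Every poset isomorphism between connected skew diagrams is a translation, or a transposition followed by a translation.
\end{lemma}

\begin{thm}\label{thm:matrix}
Let \(w\) and \(w'\) be partial permutation matrices, possibly of different sizes. Then \(\overline X_w\cong\overline X_{w'}\) as varieties if and only if their dimensions agree and there is a bijection between the components of their cores under which corresponding marked skew diagrams agree up to translation and transposition.
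\end{thm}
\begin{proof}
Translations and transpositions preserve arrows. Conversely, an isomorphism of cores restricts to a poset isomorphism on each component, and Lemma~\ref{lemma:skew} describes these. Now apply Theorem~\ref{thm:main}.
\end{proof}

Finally, we make Theorem~\ref{thm:schub} explicit for Grassmannians. A \emph{ladder} is a nonempty sequence \(\tau=((p_i,q_i,r_i))_{i=1}^k\) of triples of positive integers such that
\[p_1\le\dots\le p_k,\qquad q_1\ge\dots\ge q_k,\]
\[0<p_1-r_1<\dots<p_k-r_k,\qquad q_1-r_1>\dots>q_k-r_k>0.\]
Its \emph{transpose} is obtained by reversing the sequence and exchanging each \(p_i\) with \(q_i\). Let \(L(\tau)\) be the variety of arrays on the Young diagram \(\bigcup_i[p_i]\times[q_i]\) whose northwest \(p_i\times q_i\) block has rank at most \(r_i\) for each \(i\). Here \([p]=\{1,\dots,p\}\).

Let \(F_c\subseteq\C^n\) be the span of the first \(c\) standard basis vectors. For \(m\)-element subsets \(A,K\subseteq[n]\), let
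\[X_A=\{\Sigma\in\Gr(m,n):\dim(\Sigma\cap F_c)\ge|A\cap[c]|\text{ for all }c\},\]
and let \(\Sigma_K\) be the coordinate subspace indexed by \(K\). It lies in \(X_A\) exactly when
\[r(c)=|K\cap[c]|-|A\cap[c]|\ge0\quad\text{for }0\le c\le n.\]
Assume this, and call \(c\) a \emph{corner} if \(c\in A\) and \(c+1\notin A\). Let \(c^-<c^+\) be consecutive zeros of \(r\), and let \(c_1<\dots<c_k\) be the corners strictly between them. If \(k\ge1\), form the sequence of triples
\[p_i=|(c^-,c_i]\cap K|,\qquad q_i=|(c_i,c^+]\setminus K|,\qquad r_i=r(c_i),\]
where intervals consist of integers. This is a ladder, because \(p_i-r_i=|(c^-,c_i]\cap A|\) and \(q_i-r_i=|(c_i,c^+]\setminus A|\). Let \(\mathcal L(A,K)\) be the multiset of ladders obtained in this way, each taken up to transposition.

\begin{thm}\label{thm:grass}
The points \(\Sigma_K\in X_A\) and \(\Sigma_{K'}\in X_{A'}\), in any two Grassmannians, are smoothly equivalent if and only if \(\mathcal L(A,K)=\mathcal L(A',K')\). Every finite multiset of ladders occurs.
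\end{thm}
\begin{proof}
Let \(y_{ab}\), with \(a\in K\) and \(b\notin K\), be the usual coordinates on the chart centered at \(\Sigma_K\). The condition at \(c\) says that \((y_{ab})_{a\le c<b}\) has rank at most \(r(c)\), and the conditions at the corners imply all the others. At a zero of \(r\), the condition sets a block of variables to zero. After these are removed, the corners in different intervals \((c^-,c^+)\) involve disjoint sets of variables. Order the rows increasingly and the columns decreasingly. Then the part of \(X_A\) in the chart is the product of an affine space and the varieties \(L(\tau)\), for \(\tau\in\mathcal L(A,K)\). Transposed ladders give isomorphic varieties, so equal multisets give smoothly equivalent points.

By \cite[Proposition 9.6]{Fu}, for each ladder \(\tau\) there is a permutation \(w\) whose essential boxes, the southeast corners of its Rothe diagram, are the \((p_i,q_i)\), with ranks \(r_i\). The rank conditions at the essential boxes define \(\overline X_w\) \cite[Lemma 3.10]{Fu}, so \(\overline X_w\) is the product of \(L(\tau)\) and an affine space. As no \(r_i\) is zero, we have \(w(1)=1\). The core of \(w\) is therefore the connected diagram \(\bigcup_i[p_i]\times[q_i]\), and it contains the Rothe diagram. Its marks determine the Rothe diagram and the ranks, and hence \(\tau\). Transposing the marked diagram transposes \(\tau\).

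A product of matrix Schubert varieties is an orbit closure \(Y_S\) for a product group, and its core is the disjoint union of the cores of the factors. By Theorem~\ref{thm:main} and Lemma~\ref{lemma:skew}, smoothly equivalent points thus have equal multisets.

To realize a ladder \(\tau\), put \(p_0=r_0=q_{k+1}=r_{k+1}=0\), \(q_0=q_1\), and \(p_{k+1}=p_k\). Take consecutive blocks of integers of sizes \((p_{i+1}-p_i)+(q_i-q_{i+1})\), for \(0\le i\le k\). In block \(i\), put the first \(p_{i+1}-p_i\) elements in \(K\) and the last \((p_{i+1}-r_{i+1})-(p_i-r_i)\) elements in \(A\). The corners are the ends of the blocks. On block \(i\) the function \(r\) is concave and runs from \(r_i\) to \(r_{i+1}\). Hence \(\mathcal L(A,K)=\{\tau\}\). Concatenating such pairs realizes any multiset.
\end{proof}

\section{Linear automorphisms}\label{sec:aut}

We return to an arbitrary \(S\). Let \(B_\theta\subseteq\GL(V_\theta)\) be generated by the image of \(B\) and the scalar multiplications on each \(V_C\). Every factor in \eqref{eqn:product} is a cone, so \(B_\theta\subseteq H\).

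\begin{thm}\label{thm:aut}
The group \(B_\theta\) is a Borel subgroup of \(H^\circ\), and \(H=H^\circ\rtimes\Aut\Gamma(S)\), where \(f\in\Aut\Gamma(S)\) acts by \(\pi_f\).
\end{thm}
\begin{proof}
Since \(B_\theta\) is connected and solvable, we may choose \(\widehat B\supseteq B_\theta\). By Lemma~\ref{lemma:arrows}, each nonzero \(T\)-weight \(\gamma\) of \(\widehat\fb\) is the difference of an arrow. We claim that its weight space is \(\C x_\gamma\).

Let \(M\in\widehat\fb\) have weight \(\gamma\), and let \(\alpha\to\beta\) and \(\alpha'\to\beta'\) be parallel arrows with difference \(\gamma\). By Lemma~\ref{lemma:pair}, \(\delta=\alpha'-\alpha=\beta'-\beta\) is a root. Order the two arrows so that \(\delta\) is positive, and call them \emph{linked} if \((\alpha,\beta')=0\). For linked arrows, Lemma~\ref{lemma:unit}(b) applied to \([x_\delta,M]\) gives
\[(x_\delta)_{\beta'\beta}\,M_{\beta\alpha}=M_{\beta'\alpha'}\,(x_\delta)_{\alpha'\alpha}.\]
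Both entries of \(x_\delta\) are nonzero, so \(M_{\beta\alpha}=0\) if and only if \(M_{\beta'\alpha'}=0\).

We check, using Lemma~\ref{lemma:lengths}, that chains of links connect all but at most one of the arrows with difference \(\gamma\). If all roots in their component have the same squared length, say \(2\), then \((\alpha,\gamma)=(\alpha,\delta)=-1\), so \((\alpha,\beta')=0\). In a component of type \(B_n\) we have \(\beta'=2\eps_1-\alpha\ne\alpha\), and again \((\alpha,\beta')=0\).

In a component of type \(C_n\), the arrows are \(ik\to jk\), where \(j<i\) are fixed and \(k\) varies. The arrows indexed by \(k>k'\) are linked unless \(k=j\) or \(k'=i\). This settles the case where at most one of \(i,j\) occurs as an index. If both occur, then \(i\) is linked to every smaller index and \(j\) to every larger one, so all the arrows are connected.

Subtract a multiple of \(x_\gamma\) from \(M\) so that it vanishes on one arrow of the connected family. It then has at most one nonzero entry, so it is zero by Lemma~\ref{lemma:unit}(a). This proves the claim.

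Let \(d\) be a diagonal matrix normalizing \(\widehat B\). By the claim, conjugation by \(d\) rescales each \(x_\gamma\). The simple roots are linearly independent, so after multiplying \(d\) by an element of \(T\) we may assume that it commutes with \(x_\gamma\) for all simple \(\gamma\). Then \(d\) is scalar on each \(V_C\). Hence every such \(d\) lies in \(B_\theta\). This applies to the elements of \(\widehat T\), and together with the claim it gives \(\widehat B=B_\theta\).

By Lemma~\ref{lemma:forward}, each \(\pi_f\) lies in \(H\) and normalizes \(B_\theta\). By Proposition~\ref{prop:converse}, each coset of \(H^\circ\) contains an element \(\pi_fd\), where \(d\) is diagonal and normalizes \(B_\theta\). As \(d\in B_\theta\), the \(\pi_f\) meet every coset. Finally, if \(\pi_f\in H^\circ\), then \(\pi_f\in B_\theta\), because a Borel subgroup is its own normalizer. The permutation matrix \(\pi_f\) is then triangular, so \(f\) is the identity.
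\end{proof}

\end{document}
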